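\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\sm}{\setminus}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\begin{minipage}[c]{0.88\textwidth}#2\end{minipage}\end{equation}}

\begin{document}

\title{On domains of $\R^3$ and quotients of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that all one-ended hyperbolic groups, and all infinite groups with Kazhdan's property (T), act freely, properly discontinuously and co-compactly on one and the same open subset of $\R^3$: the complement of a doubly periodic family of parallel lines. So do the mapping class groups of closed surfaces of genus at least 2, and many other non-amenable groups.

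The quotient can be chosen to be a closed hyperbolic 3-manifold. Thus each of these groups is the quotient of a co-compact Kleinian group by a free normal subgroup.

In contrast, lamplighter groups have no properly discontinuous co-compact action on any domain of any $\R^n$. We also answer two questions of Georgakopoulos about actions on such domains.
\end{abstract}

\section{Introduction}

A \emph{domain} is a non-empty connected open subset of $\R^n$ or $\BS^n$. The groups acting properly discontinuously and co-compactly on domains of $\BS^2$ are well understood. In the faithful, orientation-preserving case they are the finitely generated Kleinian function groups, and each of them is virtually a free product of free groups and surface groups \cite{Bow,Geo,LM,Maskit}. Georgakopoulos \cite{Geo} showed that four domains suffice to accommodate all of them, and asked what becomes of this statement in higher dimensions.

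The study of groups with a domain of discontinuity in higher dimensions, as a topological counterpart of Kleinian groups, goes back to Kulkarni \cite{Kul}. The standard examples in dimension 3 are the fundamental groups of closed 3-manifolds, and convex co-compact groups of M\"obius transformations of $\BS^3$. For \emph{simply connected} domains the picture resembles the planar one. By the Geometrization Theorem there are again just four of them, and Georgakopoulos \& Kontogeorgiou \cite{GK} characterised the corresponding groups by their Cayley complexes.

We show that this rigidity disappears when simple connectedness is dropped. Let
\[ \HH := (\R^2\sm \Z^2)\times \R \ \subset \R^3. \]
This domain is the open handlebody of infinite genus. It is also homeomorphic to the product of the Cantor sphere with a line. Our main result is

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group of one of the following kinds:
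\begin{enumerate}[label=(\Alph*)]
\item \label{hyp} a one-ended hyperbolic group;
\item \label{kaz} an infinite group with property (T);
\item \label{nor} a group with a finitely generated, non-amenable, normal subgroup of infinite index;
\item \label{mcg} the mapping class group of a closed orientable surface of genus at least 2.
\end{enumerate}
Then $\Gamma$ acts freely, properly discontinuously and co-compactly on $\HH$. Moreover, the action can be chosen so that $\HH/\Gamma$ is a closed orientable hyperbolic 3-manifold.
\end{theorem}

This covers the fundamental groups of closed hyperbolic manifolds of every dimension at least 2, the groups $SL_n(\Z)$ for $n\geq 3$, and $\mathrm{Aut}(F_n)$ for $n\ge 2$. Torsion is allowed, and $\Gamma$ need not be finitely presented; for example, \ref{kaz} contains infinite torsion groups. As far as we know, no infinite Kazhdan group was previously known to act properly discontinuously and co-compactly on a domain of $\R^3$. We do not claim that our actions extend to $\BS^3$.

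Since $\pi_1(\HH)$ is free, we obtain a purely algebraic consequence:

\begin{corollary}\label{kleinian}
For every $\Gamma$ as in Theorem~\ref{main} there is an exact sequence $1\to F\to G\to\Gamma\to 1$ in which $G$ is a torsion-free co-compact lattice of $PSL(2,\mathbb C)$ and $F$ is free.
\end{corollary}

The point is that the quotient is prescribed and the kernel is free at the same time. In particular, none of the surface subgroups of $G$ is killed. For comparison, Delzant \cite{Del} constructs free normal subgroups in any non-elementary hyperbolic group, without prescribing the quotient. Rips \cite{Rips} prescribes the quotient and obtains a finitely generated kernel, but his $G$ is a small cancellation group.

\begin{corollary}\label{more}
For every $n\geq 3$ there is a single domain of $\R^n$ on which all groups of Theorem~\ref{main} act freely, properly discontinuously and co-compactly. Every non-trivial torsion-free hyperbolic group has such an action on some domain of $\R^3$.
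\end{corollary}

What the groups of Theorem~\ref{main} have in common is a combinatorial property of their Cayley graphs. It says, roughly, that data given near infinity can be continued inwards by majority vote. We call it the \emph{Hartogs property}, by analogy with complex analysis; see Section~\ref{sec hartogs def}. Most of the paper is devoted to

\begin{theorem}\label{thm hartogs}
The conclusion of Theorem~\ref{main} holds for every group with the Hartogs property.
\end{theorem}

Some hypothesis is needed, even for one-ended non-amenable groups and even in high dimensions:

\begin{theorem}\label{lamp}
For $r\geq 1$, the lamplighter group $\Z_2\wr F_r$ has no properly discontinuous co-compact action on any domain of any $\R^n$.
\end{theorem}

Two specific questions are posed in \cite[Problems~1.1 and~1.2]{Geo} about the groups acting faithfully and properly discontinuously on domains of $\R^n$, $n\geq3$. Do the finitely generated ones all act co-compactly on members of a finite list of $n$-manifolds? Do they all act on a euclidean space whose dimension depends only on $n$? Both answers are negative, for simple reasons given in Section~\ref{sec neg}. Corollary~\ref{more} shows that the first question nevertheless has a positive answer for a large class of groups, with a list consisting of a single domain.

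We do not obtain a full characterisation of the groups acting co-compactly on domains of $\R^3$. The following remains open.

\begin{problem}
Does every one-ended, non-amenable, finitely presented group act freely, properly discontinuously and co-compactly on a domain of $\R^3$? On $\HH$?
\end{problem}

Any two proper rays in $\HH$ are properly homotopic. So a positive answer for $\HH$ would settle the semistability problem (see \cite{Geog}) for these groups.

\subsection{Proof ideas}

It is easy to make $\Gamma$ act co-compactly on some 3-manifold $M$. The difficulty is to control the topology of $M$. We will recognise $M$ as $\HH$ from the fact that its loops can be pushed to infinity (Section~\ref{sec det}). Equivalently, a section of a covering space of $M$ that is given near infinity must extend inwards.

We therefore build $M$ from compact blocks, finitely many for each element of $\Gamma$, so that a section given on most neighbours of a block extends over that block. Any two nearby blocks of different types share a connected face, and any three share a circle. This makes the extensions locally consistent, and the Hartogs property does the rest. A block has about half as many generators as its boundary, so one can only hope to recover it from a majority of its neighbours. This is where non-amenability enters.

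We need two kinds of blocks (Section~\ref{sec blocks}). A \emph{store} is a topological version of an erasure-correcting code, decoded one symbol at a time in the manner of expander codes \cite{SS}. The parity checks of such a code cannot be drawn in the plane, and the handles that remove their crossings create new generators. By re-using these handles we confine them to one face of bounded genus, the \emph{key}. A store can then be recovered from its key together with most of its other large faces.

The key itself is distributed among the neighbours by a secret sharing scheme built from \emph{gates}. A gate is a block that can be recovered from any two out of three given faces. Such threshold gates, and their composition, are familiar from quantum secret sharing \cite{Got}. This scheme is very wasteful, but it is applied to a bounded amount of data, and a large enough store can absorb all the shares it receives.

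The faces can be glued by arbitrary homeomorphisms fixing their boundaries, and we use this freedom to make the quotient hyperbolic (Section~\ref{sec geom}). Finally, we verify the Hartogs property in Section~\ref{sec groups}. In a hyperbolic group each round of voting reduces the radius of the undecided set, and in a Kazhdan group it halves its size.

\section{Definitions}

\subsection{Groups}

Given a finite symmetric generating set $S$ of $\Gamma$, we write $d$ for the metric of the right Cayley graph, $|v|:=d(1,v)$, and $B_r(A)$ for the set of vertices at distance at most $r$ from $A$.

A \emph{step distribution} is a symmetric, finitely supported probability measure $\mu$ on $\Gamma$ with rational values. Its \emph{radius} is the least integer $R\geq 1$ with $\supp\mu\subseteq B_R(1)$. We put $\mu_v(W):=\mu(v^{-1}W)$. Let $\|\mu\|$ be the norm of convolution by $\mu$ on $\ell^2(\Gamma)$. Then $\mu(g)\leq\|\mu\|$ for every $g$, and $\sum_{v\in Z}\mu_v(Z)\leq \|\mu\||Z|$ for every finite $Z$. By Kesten's theorem \cite{Kes}, a non-amenable group has step distributions of arbitrarily small norm.

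\subsection{Topology}

Our constructions take place in the piecewise linear category. A connected subspace $W$ of a connected space $V$ \emph{carries} $V$, if $\pi_1(W)\to\pi_1(V)$ is onto. The lifting criterion gives:
\claim{lift}{a connected $W$ carries $V$ if and only if, for every covering of $V$, every section over $W$ extends to $V$.}
Two sections over a connected set coincide as soon as they agree at one point.

A \emph{one-holed} surface is a compact, connected, orientable surface with one boundary circle. Attaching a \emph{pair of bands} to it means attaching two untwisted bands whose four feet are consecutive and alternate. The result is one-holed, with genus larger by 1. \emph{Adding a handle} to a surface means attaching a tube in its interior, preserving orientability.

A \emph{patterned surface} is a closed, connected, orientable surface divided by disjoint circles into finitely many compact connected \emph{faces}. We require that each circle lies in two distinct faces, and that two faces share at most one circle. If they share one, they are \emph{adjacent}.

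\subsection{The Hartogs property}\label{sec hartogs def}

Let $0<\delta<1/2$, let $\mu$ be a step distribution of radius $R$, let $\rho\geq 2R$ be an integer, and let $C\subset\Gamma$ be finite. A \emph{$(\delta,\mu,\rho)$-system over $\Gamma\sm C$} consists of a set $Y$, a map $\pi:Y\to\Gamma\sm C$, and a reflexive symmetric relation $\sim$ on $Y$, such that
\begin{enumerate}[label=(S\arabic*)]
\item \label{S1} if $y\sim y'$ and $y\neq y'$, then $0<d(\pi y,\pi y')\leq\rho$;
\item \label{S2} if $y\sim y'\sim y''$ and $d(\pi y,\pi y'')\leq\rho$, then $y\sim y''$;
\item \label{S3} if $v\notin C$, and $Q\subseteq\pi^{-1}(v\supp\mu)$ consists of pairwise related points and satisfies $\mu_v(\pi Q)\geq 1-\delta$, then some $y\in\pi^{-1}(v)$ is related to all of $Q$.
\end{enumerate}
For a finite $A\supseteq C$, a \emph{section over $\Gamma\sm A$} is a map $\sigma:\Gamma\sm A\to Y$ with $\pi\sigma(v)=v$, such that $\sigma(v)\sim\sigma(w)$ whenever $d(v,w)=1$. Two sections are \emph{equivalent} if they coincide outside a finite set. By \ref{S2},
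\claim{path}{$\sigma(v)\sim\sigma(w)$ whenever $v$ is joined to $w$ by a path in $B_\rho(v)\sm A$.}

An infinite group $\Gamma$ has the \emph{Hartogs property}, if it has a finite generating set such that for every $\delta\in(0,1/2)$ there are $\mu$ and $\rho$ as above, with $\max_g\mu(g)\leq\delta$, satisfying:
\claim{H}{for every finite $C$ there is a finite $D\supseteq C$, empty if $C$ is empty, such that every section of every $(\delta,\mu,\rho)$-system over $\Gamma\sm C$ is equivalent to a section over $\Gamma\sm D$.}

\section{Preliminaries}

\subsection{Hyperbolic groups and Kazhdan groups}

The following combines \cite[Proposition~3.3]{BM} with the fact that the boundary of a one-ended hyperbolic group has no cut point \cite{Swa}.

\begin{lemma}[\cite{BM,Swa}]\label{BM}
Let $\Gamma$ be a one-ended hyperbolic group. There is an integer $c\geq 0$ such that for every $\ell$ there is $L$ with the following property. Any $x,y\in\Gamma$ with $|x|=|y|$ and $d(x,y)\leq\ell$ are joined by a path of length at most $L$ all vertices $z$ of which satisfy $|z|\geq|x|-c$.
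\end{lemma}

The next lemma is Delorme's fixed point theorem combined with the existence of a Kazhdan constant.

\begin{lemma}[see \cite{BHV}]\label{T}
If $\Gamma=\langle S\rangle$ has property (T), then there is $\lambda$ such that for every affine isometric action of $\Gamma$ on a real Hilbert space, every point $x$ lies within distance $\lambda\max_{s\in S}\|sx-x\|$ of a fixed point.
\end{lemma}

\subsection{3-manifolds}

\begin{lemma}\label{product}
Let $U$ be an orientable 3-manifold carried by a codimension 0 submanifold $U'$. Suppose that $U\sm U'$ is relatively compact, and that the frontier of $U'$ is a properly embedded surface with no compressing disc in $U$. Then each component $X$ of $\overline{U\sm U'}$ meets $U'$ in a connected surface $T$. Moreover, after capping off some boundary spheres other than $T$, the manifold $X$ becomes a ball or a product $T\times[0,1]$.
\end{lemma}
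\begin{proof}
By the loop theorem, the frontier decomposes $\pi_1(U)$ as a graph of groups with injective edge maps. One vertex group, $\pi_1(U')$, is the whole group. Hence the graph is a star and each $\pi_1(T)\to\pi_1(X)$ is an isomorphism. Now apply \cite[Theorem~10.2]{Hem} and the Poincar\'e conjecture \cite{MT}.
\end{proof}

\begin{corollary}\label{primitive}
Let $X$ be a compact orientable 3-manifold with connected boundary, carried by a proper compact subsurface $F$ of $\partial X$, and let $E:=\overline{\partial X\sm F}$. Then $X$ is a handlebody. Every simple closed curve that is not contractible in $E$ generates a maximal cyclic subgroup of $\pi_1(X)$, and curves that are not isotopic in $E$ generate non-conjugate subgroups.
\end{corollary}
\begin{proof}
Attach 2-handles to a collar of $F$ until its frontier is incompressible, and apply Lemma~\ref{product}. It follows that $X$ is obtained from this collar by attaching 2-handles and 3-handles. Dually, it is obtained from $E\times[0,1]$ by attaching 1-handles. Every component of $E$ has non-empty boundary, so $X$ is a handlebody, and the components of $E$ give distinct factors in a free splitting of $\pi_1(X)$. The assertions about curves hold in each factor, hence in $\pi_1(X)$.
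\end{proof}

We need the following case of Thurston's hyperbolization theorem for pared manifolds.

\begin{theorem}[see \cite{KMS,Mor}]\label{thurston}
Let $X$ be a handlebody, and $\mathcal P$ a pants decomposition of $\partial X$ whose curves generate pairwise non-conjugate maximal cyclic subgroups of $\pi_1(X)$. Then $X\sm\mathcal P$ has a complete hyperbolic metric of finite volume with totally geodesic boundary.
\end{theorem}

\subsection{Two combinatorial lemmas}

Both lemmas are known, and we include their short proofs. The first one provides a \emph{selective family} in the sense of \cite{CMS}.

\begin{lemma}\label{selective}
There are $\delta_0\in(0,1/4)$ and $n_0$ such that for $n\geq n_0$, every set of at most $2n+2$ elements has a family of at most $n$ non-empty subsets with the following property. Every non-empty subset $Z$ with $|Z|\leq 4\delta_0n+2$ meets some member of the family in exactly one element.
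\end{lemma}
\begin{proof}
Put $N:=2n+2$ and $k:=4\delta_0 n+2$. Let $q<2k$ be a power of 2. A random subset of density $1/q$ meets a given $Z$ with $q/2<|Z|\leq q$ exactly once with probability at least $1/(2e)>1/6$. There are at most $(eN/q)^q$ such sets $Z$, so $\lceil 7q\ln(eN/q)\rceil$ suitable subsets take care of all of them. Summing over $q$ gives $O(k\ln(eN/k))$ subsets, which is at most $n$ when $\delta_0$ is small and $n$ is large.
\end{proof}

A \emph{majority formula} on a set $T$ is a finite rooted tree whose leaves are labelled by elements of $T$, and whose other vertices have three ordered children each. Given $I\subseteq T$, a leaf is \emph{true} if its label lies in $I$, and any other vertex is true if at least two of its children are. The formula \emph{accepts} $I$ if its root is true.

\begin{lemma}[compare \cite{HM}]\label{formula}
For every non-empty family $\mathcal I$ of non-empty, pairwise intersecting subsets of a finite set $T$, some majority formula accepts all members of $\mathcal I$.
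\end{lemma}
\begin{proof}
If $|\mathcal I|\leq2$, a single leaf will do. Otherwise pick three members $I_1,I_2,I_3$, and inductively a formula $f_j$ for $\mathcal I\sm\{I_j\}$. Join their roots to a new root. The resulting formula $\Maj(f_1,f_2,f_3)$ is as desired.
\end{proof}

\section{Handlebodies carried by parts of their boundary}\label{sec blocks}

In this section we construct our two kinds of blocks. No group is involved yet.

\begin{lemma}[Gates]\label{gate}
Let $P_1,P_2,P_3$ be pairwise adjacent faces of a patterned surface $\Sigma$. After adding suitably many handles to these three faces, $\Sigma$ bounds a handlebody that is carried by $P_i\cup P_j$ for all $i\neq j$.
\end{lemma}
\begin{proof}
A \emph{$g$-rose} at a point $p$ of a surface is an embedded wedge of $2g$ loops at $p$, which leave $p$ inside one sector in the order $a_1,b_1,a_1,b_1,\ldots,a_g,b_g,a_g,b_g$. Its regular neighbourhood is one-holed of genus $g$. We first prove that for every $\ell\geq0$,
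\claim{roses}{there are $g_1,g_2,g_3$, a handlebody $V'$ of genus $\ell+g_1+g_2+g_3$, and $g_i$-roses $\Theta_i\subset\partial V'$, meeting only at their common base point and occupying disjoint sectors there, such that any two of the $\Theta_i$ together carry $V'$.}

Let $F$ be a disc $K$ with $\ell$ pairs of bands attached, and let $p\in\partial K\cap\partial F$. Draw two $\ell$-roses $\Theta_2,\Theta_3$ at $p$ in disjoint sectors, so that the $j$th loop of each runs once over the $j$th band and over no other band. We allow crossings inside $K$, and then remove each of them by adding a handle to $K$. Let $g_1$ be the resulting genus of $K$.

The complement of a regular neighbourhood of $\Theta_2\cup\Theta_3$ in $F$ is one-holed. So we can add loops to $\Theta_3$ until $\Theta_2\cup\Theta_3$ is a $(g_1+\ell)$-rose onto which $F$ deformation retracts. Let $\Theta_1$ be a $g_1$-rose at $p$ onto which $K$ deformation retracts.

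Let $V'$ be $F\times[0,1]$ with $\partial F\times[0,1]$ collapsed to $\partial F$. Place $\Theta_1$ in the top copy of $F$, and $\Theta_2,\Theta_3$ in the bottom copy. The genus of $V'$ is $2(g_1+\ell)=\ell+g_1+g_2+g_3$, and $\Theta_2\cup\Theta_3$ carries $V'$. Moreover, $\pi_1(F)$ is generated by $\pi_1(K)$ together with, for each band, any loop running once over that band only. Thus $\Theta_1\cup\Theta_2$ and $\Theta_1\cup\Theta_3$ carry $V'$ too. This proves \eqref{roses}.

\medskip
Now choose a simple closed curve in $\Sigma$ that consists of one arc in each $P_i$, and crosses each circle $P_i\cap P_j$ once. It is non-separating. Cut $\Sigma$ along it and cap off with two discs $\Delta,\Delta'$, to obtain a closed connected surface $\Sigma'$ of some genus $\ell$. Divide each of the two discs into three sectors, and let $P_i'$ be the cut-open face $P_i$ together with its two sectors. It is connected, because $P_i$ was cut along an arc joining distinct boundary circles.

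Apply \eqref{roses} to this $\ell$. Add $g_i$ handles to $P_i$, and choose a $g_i$-rose in $P'_i$ at the centre of $\Delta$, otherwise avoiding $\partial P'_i$. The union of these three roses has a one-holed neighbourhood with a one-holed complement of genus $\ell$, just like $\Theta_1\cup\Theta_2\cup\Theta_3$. So we can identify $\Sigma'$ with $\partial V'$ in such a way that the $i$th rose becomes $\Theta_i$.

Attach a 1-handle to $V'$ along $\Delta$ and $\Delta'$, obtaining a handlebody $V$ with boundary $\Sigma$. The union of $P_i'\cup P_j'$ with the two corresponding sectors of the 1-handle carries $V$. Indeed, $P_i'\cup P_j'$ carries $V'$ and contains both ends of the core of the 1-handle. This union deformation retracts onto $P_i\cup P_j$.
\end{proof}

\begin{lemma}\label{curves}
For every $n$ there is $g_0\geq 1$ with the following property. Let $F$ be obtained from a one-holed surface $K$ of genus at least $g_0$ by attaching at most $n+1$ pairs of bands. Let $E_1,\ldots,E_k$, $k\leq n$, be non-empty sets of these bands. Then there are disjoint simple closed curves $c_1,\ldots,c_k$ in $F$, with connected complement, such that $c_j$ runs once over each band of $E_j$ and over no other band.
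\end{lemma}
\begin{proof}
Replace $K$ by a disc. Draw the curves as disjoint parallel arcs inside the bands, joined by at most $N:=n(2n+2)$ chords of the disc. Remove each crossing by adding a handle. For each $j$, add a further handle with one foot on either side of $c_j$; this makes the complement connected. We have used at most $g_0:=N^2+n$ handles. After adding more handles away from the curves, the disc has become a surface homeomorphic to $K$ relative to its boundary.
\end{proof}

It is essential that $g_0$ does not depend on $\Sigma$ in the next lemma.

\begin{lemma}[Stores]\label{store}
Let $\delta_0$ and $n\geq n_0$ be as in Lemma~\ref{selective}, and $g_0$ as in Lemma~\ref{curves}. Let $P_0$ be a face of genus at least $g_0$ of a patterned surface $\Sigma$. Let $P_1,\ldots,P_k$ be distinct faces adjacent to $P_0$, with positive integer weights $n_1,\ldots,n_k$ summing to $n$. Let $m$ be at least the genus of $\Sigma$, and add $mn_i$ handles to $P_i$ for $1\leq i\leq k$.

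Then the resulting surface bounds a handlebody $V$ that is carried by $P_0\cup\bigcup_{i\in I}P_i$ whenever $\sum_{i\in I}n_i\geq(1-2\delta_0)n$.
\end{lemma}
\begin{proof}
We keep the name $\Sigma$ for the enlarged surface. Choose one-holed surfaces $K\subset\operatorname{int}P_0$ of genus $g_0$, and $T_i\subset\operatorname{int}P_i$ of genus $mn_i$. Join $K$ to the $T_i$ by disjoint strips, the $i$th of which lies in $P_0\cup P_i$. The complement of all these pieces is one-holed, of genus at most $m$. Let $T_0$ be a slightly smaller copy of it, and join $T_0$ to $K$ by one more strip. What remains of $\Sigma$ is a disc.

Write each $T_i$, $i\geq 0$, as a disc, at which its strip ends, with pairs of bands attached. Let $F_0$ be the union of $K$ with these strips and discs; it deformation retracts onto $K$. Distribute the pairs of bands into $m$ \emph{layers}, each containing $n_i$ pairs from $T_i$ for every $i\geq1$, and at most one pair from $T_0$. Let $F_t$ be the union of $F_0$ with the first $t$ layers.

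\medskip
We build $V$ by attaching 2-handles to $\Sigma\times[0,1]$ along $\Sigma\times\{1\}$, in $m$ stages. After stage $t$, the surface $F_t\times\{1\}$ will have been compressed into a one-holed surface $K_t$ of genus at least $g_0$ with the same boundary. We start with $K_0:=F_0\times\{1\}$.

At stage $t$, apply Lemma~\ref{selective} to the set of bands of the $t$th layer. Realise the resulting family by curves in the union of $K_{t-1}$ with this layer, using Lemma~\ref{curves}, and attach 2-handles along them. The layer raised the genus by at least $n$. The 2-handles lower it by at most $n$, and leave the surface connected. So $K_t$ is as required.

After stage $m$ we cap off the inner boundary with any handlebody. This yields a handlebody $V$ with $\partial V=\Sigma\times\{0\}$. Let $W_t$ be the union of $F_t\times[0,1]$ with the 2-handles of the first $t$ stages.

\medskip
Let $I$ be as in the statement, and let $\sigma$ be a section over $P_0\cup\bigcup_{i\in I}P_i$ of a covering of $V$. Its restriction to $K$ extends to a section $\tau$ over $W_0$. For $i\in I$, the two sections agree on the $i$th strip and disc, and so $\tau$ extends over all bands of $T_i$.

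Suppose that $\tau$ has been extended to $W_{t-1}$, and let $Z$ be the set of bands of the $t$th layer over which it does not extend. Then $|Z|\leq4\delta_0n+2$. If $Z\neq\emptyset$, then some curve of stage $t$ runs over exactly one band of $Z$, and does so once. This curve is null-homotopic in $V$, and $\tau$ lifts the rest of it. So $\tau$ extends over that band after all, a contradiction. Thus $\tau$ extends over the whole layer, and hence to $W_t$.

Finally, $V$ is obtained from $W_m$ by attaching 2-handles and a 3-handle, so $\tau$ extends to $V$. It agrees with $\sigma$, because the domain of $\sigma$ is connected. We conclude by \eqref{lift}.
\end{proof}

\section{From the Hartogs property to actions on 3-manifolds}\label{sec constr}

Throughout this section $\Gamma$ has the Hartogs property, and $\mu,\rho$ are provided by it for $\delta=\delta_0$. Let $R$ be the radius of $\mu$. Fix $n\geq n_0$ such that all numbers $n\mu(s)/2$ are integers, and let $g_0$ be as in Lemma~\ref{curves}.

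By Lemma~\ref{formula}, some majority formula $f$ on $\supp\mu$ accepts every $I$ with $\mu(I)\geq1-\delta_0$. Replacing $f$ by $\Maj(f,f,f)$ three times, we may assume that it has at least 13 non-leaf vertices, among them the children of the root.

\subsection{The construction}

A \emph{type} is one of the symbols $1,2,3$, or a non-leaf vertex of $f$. A \emph{node at $v\in\Gamma$} is a pair $(v,a)$ where $a$ is a type. Two nodes $(v,a),(w,b)$ are \emph{adjacent} if $a\neq b$ and $d(v,w)\leq\rho$. Since adjacent nodes have distinct types, $\Gamma$ acts freely on the nodes, edges and triangles of this graph, even if it has torsion.

Nodes of types $1,2,3$ are \emph{stores}, and the others are \emph{gates}. A gate whose type is the root of $f$ is a \emph{root}, and all other gates are \emph{minor}.
\begin{itemize}
\item A gate $(v,q)$ has three \emph{inputs}. If the $j$th child of $q$ is a leaf labelled $s$, the $j$th input is the store $(vs,j)$. If that child $q'$ is not a leaf, the $j$th input is $(v,q')$.
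\item The \emph{key} of a store $(v,a)$ is the root at $v$. Its \emph{suppliers} are the stores $(vs,b)$ with $s\in\supp\mu$ and $b\neq a$. Such a supplier has \emph{weight} $n\mu(s)/2$.
\end{itemize}
As $\rho\geq2R$, a gate and its inputs are pairwise adjacent. A store, its key, and any one of its suppliers are pairwise adjacent too. The weights of the suppliers of a store sum to $n$. Since $\mu$ is symmetric, so is the supplier relation, weights included.

\medskip
All choices below are made $\Gamma$-equivariantly. For each triangle $xyz$ take a circle $c_{xyz}$, with an orientation depending on the order of $x,y,z$ in an alternating way. For each edge $xy$ take a compact connected oriented surface $P_{xy}=-P_{yx}$ of genus $g_0$, with oriented boundary $\bigcup_z c_{xyz}$.

Then $\Sigma_x:=\bigcup_yP_{xy}$ is a closed oriented surface. It is connected: if $x$ is at $v$, then the other nodes at $v$ are pairwise adjacent, and every neighbour of $x$ is adjacent to one of them. Thus $\Sigma_x$ is a patterned surface, in which $P_{xy}$ and $P_{xz}$ are adjacent exactly when $y$ and $z$ are.

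We now choose a handlebody $V_x$ bounded by each $\Sigma_x$, the \emph{block} of $x$. We treat the gates first, one type at a time, from the root of $f$ towards its leaves. For a gate $x$ we apply Lemma~\ref{gate} to its three \emph{input faces}, those it shares with its inputs. The handles added to them affect only $\Sigma_x$ and the surfaces of nodes not yet treated.

Then we pick $m$ at least as large as the current genus of $\Sigma_x$ for every store $x$. To each face between a store and a supplier of weight $w$ we add $mw$ handles. We apply Lemma~\ref{store} to each store, with $P_0$ the face shared with its key.

Let $M$ be the union of all the blocks, glued along their common faces. Exactly three blocks meet around each circle. So $M$ is a connected, non-compact, oriented 3-manifold without boundary. The action of $\Gamma$ on $M$ is free, properly discontinuous, co-compact and orientation-preserving.

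\medskip
\noindent{\bf Remark.} We may alter the identification of $\partial V_x$ with $\Sigma_x$ by any homeomorphism of a face that fixes its boundary pointwise, provided we do so equivariantly. We call this \emph{regluing}. Everything in this section holds for all manifolds so obtained.

\subsection{Extending sections}

Suppose that a covering of a part of $M$ containing $V_x$ has a section over $\bigcup_{y\in\cn}V_y$, where $\cn$ is a set of nodes and $x\notin\cn$. This union meets $V_x$ in the faces $P_{xy}$ with $y\in\cn$. By \eqref{lift}, and Lemmas~\ref{gate} and~\ref{store},
\claim{spread}{the section extends over $V_x$ if the neighbours of $x$ in $\cn$ induce a connected graph, and they include either two inputs of $x$, or the key of $x$ and suppliers of total weight at least $(1-2\delta_0)n$.}

The \emph{tile} $X_v$ is the union of the blocks of the root and the three stores at $v$. It is connected. If $0<d(v,w)\leq\rho$, then $X_v\cap X_w$ is the union of the faces between $(v,a)$ and $(w,b)$, where $a\neq b$ range over these four types. Two such faces share a circle whenever they have a node in common, so $X_v\cap X_w$ is connected. If $d(v,w)>\rho$, it is empty. If $u,v,w$ are pairwise within distance $\rho$, then $X_u\cap X_v\cap X_w$ contains the circle of the triangle $(u,1),(v,2),(w,3)$.

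\begin{lemma}\label{extend}
The manifold $M$ has the following property.
\claim{P}{For every compact $K\subset M$ there is a compact $K'\supseteq K$, empty if $K$ is empty, such that for every covering of $M\sm K$, every section defined outside a compact set agrees near infinity with a section over $M\sm K'$.}
\end{lemma}
\begin{proof}
Let $C$ be the set of $v\in\Gamma$ such that some block at $v$ meets $K$, and let $D$ be as in \eqref{H}. Given a covering of $M\sm K$, let $Y$ be the set of its sections over single tiles $X_v$ with $v\notin C$, and let $\pi$ send such a section to $v$. Declare sections over $X_v$ and $X_w$ to be related if $d(v,w)\leq\rho$ and they agree on $X_v\cap X_w$. The above remarks on intersections give \ref{S1} and \ref{S2}.

To check \ref{S3}, let $v$ and $Q$ be as there. We may assume that $v\notin\pi Q$. The members of $Q$ combine into a section over $\bigcup_{w\in\pi Q}X_w$. The formula $f$ accepts $I:=v^{-1}\pi Q$. Using \eqref{spread}, we extend the section over those gates at $v$ whose type is true for $I$, from the leaves to the root, and then over the three stores at $v$. The connectedness condition holds at each step: all nodes involved are pairwise within distance $\rho$, so the neighbours in question induce a complete multipartite graph with at least two classes. We obtain a section over $X_v$ related to all of $Q$.

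Thus $Y$ is a $(\delta_0,\mu,\rho)$-system over $\Gamma\sm C$. A section of the covering near infinity defines a section of $Y$, which is equivalent to a section over $\Gamma\sm D$. By \eqref{path}, the values of the latter combine into a section of the covering over all tiles $X_v$ with $v\notin B_\rho(D)$.

It remains to extend it over the minor gates at all $v\notin B_{2\rho}(D)$. We do so one type at a time, from the leaves to the root. Blocks of the same type are disjoint, and \eqref{spread} applies because every neighbour of a gate at $v$ is adjacent to a store at $v$. The result agrees with the original section on all but finitely many tiles, hence on all but finitely many blocks. So we can let $K'$ be the union of the blocks at elements of $B_{2\rho}(D)$.
\end{proof}

\begin{lemma}\label{H1}
$H_1(M;\Z_2)$ is infinite.
\end{lemma}
\begin{proof}
Pick a face between two stores at distance exactly $\rho$, and a non-separating simple closed curve $c$ in its interior. As $\rho>R$, neither store supplies the other. Removing $\Gamma c$ leaves all faces connected, does not change the fundamental group of any block, and does not touch the faces required in \eqref{spread}. So the proof of Lemma~\ref{extend}, with $K=\emptyset$, applies to $M':=M\sm\Gamma c$. It shows that a covering of $M'$ has a global section as soon as it has a section outside a compact subset of $M$.

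Suppose that a non-empty finite union of translates of $c$ bounds a 2-chain $z$ modulo 2. Counting intersections with $z$ defines a double cover of $M'$ which is trivial away from $z$, but non-trivial on a meridian of one of these translates. This is a contradiction. Hence the translates of $c$ are linearly independent.
\end{proof}

\section{Determining $M$}\label{sec det}

Call a 3-manifold an \emph{open handlebody of infinite genus}, if it is the union of handlebodies $H_1\subset H_2\subset\cdots$ of unbounded genus, each obtained from the previous one by attaching a collar and 1-handles. The domain $\HH$ is one, because $\R^2\sm\Z^2$ can be built from a disc by repeatedly attaching collars and bands.

Any two such manifolds are homeomorphic. Indeed, by inserting and omitting terms we may assume that $H_i$ has genus $i$ in both. An orientation-preserving homeomorphism between the $i$th terms then extends to the next terms, because any two pairs of disjoint discs in a connected surface are isotopic.

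The following criterion is in the spirit of the work of Brin \& Thickstun \cite{BT} on end 1-movable 3-manifolds. We give a direct proof.

\begin{proposition}\label{recognise}
Let $M$ be a connected, non-compact, orientable 3-manifold without boundary. If $M$ satisfies \eqref{P} and $H_1(M;\Z_2)$ is infinite, then $M$ is homeomorphic to $\HH$.
\end{proposition}
\begin{proof}
Applying \eqref{P} to the trivial double cover of $M$ shows that $M$ has one end. By a \emph{neighbourhood} we mean a connected codimension 0 submanifold $U$, closed in $M$, with $M\sm U$ relatively compact. Call $U$ \emph{good} if every smaller neighbourhood carries it. By \eqref{lift} and \eqref{P}, $M$ itself is good. Attaching a 2-handle to a good neighbourhood leaves it good.

Define the \emph{complexity} of $U$ as the sum of the squares of the genera of the components of $\partial U$. It decreases whenever $\partial U$ is compressed.

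\medskip
\emph{Step 1: if $U$ is good, then $\partial U$ has no compressing disc in $U$.} Let $\Delta$ be a properly embedded disc in $U$. Every loop of $U$ can be homotoped off $\Delta$, so $\Delta$ separates $U$. One side is compact, and it is simply connected since the other side carries $U$. Its boundary therefore consists of spheres, and so $\partial\Delta$ bounds a disc in $\partial U$.

\medskip
\emph{Step 2: every compact $K$ is avoided by a good neighbourhood.} Consider the neighbourhoods $U\subseteq M\sm K$ such that, for every covering of $M\sm K$, every section given near infinity agrees near infinity with a section over $U$. They exist by \eqref{P}; choose one of minimum complexity.

The defining property passes to smaller neighbourhoods, and survives the attachment of a 2-handle inside $M\sm K$. Hence $\partial U$ has no compressing disc in $M\sm K$, on either side. So $\pi_1(U)$ injects into $\pi_1(M\sm K)$. Given a smaller neighbourhood $U'$, apply the defining property to the covering determined by the image of $\pi_1(U')$. It shows that $\pi_1(U')$ and $\pi_1(U)$ have the same image in $\pi_1(M\sm K)$. By injectivity, $U'$ carries $U$.

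\medskip
\emph{Step 3: if $U'\subset\operatorname{int}U$ and both are good, then $U$ is obtained from $U'$ by attaching collars, 2-handles and 3-handles.} Attach 2-handles to $U'$ along compressing discs in $\operatorname{int}U$ for as long as possible. The result $U''$ is good, so by Step~1 its boundary has no compressing disc in $U$ at all. As $U''$ carries $U$, Lemma~\ref{product} describes the remaining pieces. Each of them can be built from a collar by attaching 2-handles along trivial curves, and 3-handles.

\medskip
By Step~2 there are good neighbourhoods $M=U_0,U_1,U_2,\ldots$ with empty intersection, each in the interior of the previous one. Turning the handles of Step~3 upside down, we see that $\overline{M\sm U_{i+1}}$ is obtained from $\overline{M\sm U_i}$ by attaching collars, 0-handles and 1-handles. Let $H_i$ be the component of $\overline{M\sm U_i}$ containing a fixed point of $M\sm U_1$. Then the $H_i$ are handlebodies exhausting $M$. After cancelling the 0-handles, each is obtained from the previous one by attaching a collar and 1-handles. Their genus is unbounded since $H_1(M;\Z_2)$ is infinite.
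\end{proof}

\section{Geometrizing the quotient}\label{sec geom}

\begin{proposition}\label{geom}
The manifold $M$ of Section~\ref{sec constr} can be reglued so that $M/\Gamma$ is hyperbolic.
\end{proposition}
\begin{proof}
A \emph{piece} is a tile, or the block of a minor gate. Each piece $X$ contains exactly one gate, and the three input faces of that gate lie in $\partial X$. We only reglue faces lying on boundaries of pieces, which does not change the pieces themselves. We claim that
\claim{avoid}{$\partial X$ is connected. If $P,P'$ are faces in $\partial X$, possibly equal, which are not two distinct input faces of the gate of $X$, then $X$ is carried by a union $F$ of faces in $\partial X$ other than $P,P'$.}

Let $X$ be located at $v$, and let $y,y'$ be the nodes on the other side of $P,P'$. Let $F$ consist of all faces in $\partial X$, except for $P,P'$ and the faces between a store of $X$ and $y$ or $y'$.

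There are at least nine minor gates at $v$ that are outside $X$ and differ from $y,y'$. All faces between them and $X$ lie in $F$, and each face of a block of $X$ is adjacent, within that block, to one of these. It follows that $F$ and $\partial X$ are connected.

Given a section over $F$ of a covering of $X$, we extend it first over the gate of $X$, and then over its stores, if any. At each step, the part of the block on which the section is already defined is a connected union of faces. For the gate, it includes two input faces. For a store, it includes the face of the key, and the faces of all suppliers other than $y,y'$ and those at $v$. These have total weight at least $(1-2\delta_0)n$, because $\max_g\mu(g)\leq\delta_0$. So the section extends to $X$, which proves \eqref{avoid}.

\medskip
Any two of the circles $c_{xyz}$ on $\partial X$ lie in faces $P,P'$ as in \eqref{avoid}. This is clear if one of them lies in a non-input face of $\partial X$. Otherwise each of them lies in two of the three input faces, and we can take $P=P'$. No two circles are parallel, since all faces have positive genus. By Corollary~\ref{primitive}, $X$ is a handlebody, and the circles on $\partial X$ generate pairwise non-conjugate maximal cyclic subgroups of $\pi_1(X)$. The same holds for the isotopy classes of non-contractible simple closed curves in any single face.

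Fix, equivariantly, a pants decomposition of every face that lies on the boundary of a piece. Take one piece $X$ from each orbit, and go through the faces $P$ in $\partial X$ one by one. Only finitely many curves of $P$ generate a subgroup conjugate to that of a circle, or of a pants curve in an earlier face. Reglue $P$, on the side of $X$, by a high power of a pseudo-Anosov class, so that its pants curves avoid these finitely many curves. In the end, the circles and pants curves on each $\partial X$ satisfy the hypothesis of Theorem~\ref{thurston}.

Let $\mathcal L\subset M/\Gamma$ be the link formed by the images of all these curves. Its complement is obtained from finitely many manifolds as in Theorem~\ref{thurston} by gluing totally geodesic thrice-punctured spheres in pairs. Each gluing map is isotopic to an isometry. In a cusp of one of these manifolds, a horospherical annulus has two boundary horocycles of equal length. So the annuli with a fixed small boundary length fit together into tori, and the glued metric is complete. Thus $\mathcal L$ is a hyperbolic link.

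Finally, for each component of $\mathcal L$, reglue a face containing it by the $k$th power of the Dehn twist about it, pushed into the interior of that face if necessary. This amounts to Dehn surgery on $\mathcal L$, with all slopes tending to infinity as $k$ does. For large $k$ the result is hyperbolic by Thurston's Dehn surgery theorem \cite[Theorem~5.8.2]{Thu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm hartogs}]
Let $M$ be as in Proposition~\ref{geom}. By Lemmas~\ref{extend} and~\ref{H1}, and Proposition~\ref{recognise}, it is homeomorphic to $\HH$.
\end{proof}

\section{Groups with the Hartogs property}\label{sec groups}

\subsection{Erosion}

We use a local voting rule that erodes finite sets, in the spirit of Toom \cite{Toom}. Fix $\delta\in(0,1/2)$, a step distribution $\mu$ of radius $R$, and $r>R$. Call $v$ \emph{safe} for $A\subseteq\Gamma$, if the subgraph induced by $B_r(v)\sm A$ has a component $Q_v$ with $\mu_w(Q_v)\geq1-\delta$ for all $w\in B_1(v)$. Let $\Phi_r(A)$ be the set of vertices that are not safe. Note that $\Phi_r(A)\subseteq B_{R+1}(A)$, and that $\Phi_r(A)$ decreases as $r$ grows.

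\begin{lemma}\label{erode}
In a $(\delta,\mu,2r)$-system over $\Gamma\sm C$, every section $\sigma$ over $\Gamma\sm A$ is equivalent to a section over $\Gamma\sm(\Phi_r(A)\cup C)$.
\end{lemma}
\begin{proof}
Let $v\notin C$ be safe. The points of $\sigma(Q_v)$ are pairwise related by \eqref{path}. By \ref{S3} and \ref{S2}, some point $\sigma'(v)$ over $v$ is related to all of them. If $v,w\notin C$ are safe and adjacent, then $Q_v$ and $Q_w$ intersect, because both have $\mu_w$-measure greater than $1/2$. Hence $\sigma'(v)\sim\sigma'(w)$. If $v\notin B_r(A)$, then $v\in Q_v$, and so $\sigma'(v)=\sigma(v)$ by \ref{S1}.
\end{proof}

\subsection{Hyperbolic groups}

\begin{proposition}\label{prop hyp}
One-ended hyperbolic groups have the Hartogs property.
\end{proposition}
\begin{proof}
Let $c$ be as in Lemma~\ref{BM}, and let $\delta$ be given. As $\Gamma$ is non-elementary, it has loxodromic elements $h_1,\ldots,h_m$, with $m\geq1/\delta$, whose $2m$ fixed points at infinity are distinct. Let $\mu$ be uniform on the elements $h_i^{\pm p}$. The Gromov products of distinct such elements are bounded independently of $p$. By hyperbolicity there is therefore $\beta$, independent of $p$, such that for each $w\in\Gamma$ at most one $s\in\supp\mu$ has $(w^{-1}|s)>\beta$. Since $|ws|=|w|+|s|-2(w^{-1}|s)$, for large $p$ we have
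\[ \mu_w\{x : |x|\geq|w|+c+2\}\geq1-\delta\quad\text{for every } w\in\Gamma. \]

Let $|v|\geq k\geq0$, and $W:=\{x\in B_{R+1}(v):|x|\geq k+c+1\}$. Then $\mu_w(W)\geq1-\delta$ for all $w\in B_1(v)$. Any two points of $W$ are joined by a path avoiding $B_k(1)$ whose length is bounded independently of $v$ and $k$. Indeed, we can move the farther point towards $1$ until both have the same length, and apply Lemma~\ref{BM} with $\ell=4R+4$.

So for a large enough $r$ we have $\Phi_r(B_k(1))\subseteq B_{k-1}(1)$ for all $k\geq 0$, where $B_{-1}(1):=\emptyset$. Repeated application of Lemma~\ref{erode} gives \eqref{H} with $\rho=2r$, where $D$ is the smallest of the sets $B_k(1)$, $k\geq-1$, containing $C$.
\end{proof}

\subsection{Kazhdan groups}

The Hilbert space of clusters used below is standard in percolation on Kazhdan groups, see e.g.\ \cite{IKT}. We apply it to an infinite invariant measure.

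\begin{lemma}\label{halve}
Let $\Gamma$ be an infinite group with property (T), and $0<\delta<1/2$. There are $\mu$ with $\|\mu\|\leq\delta$, and $r$, such that $|\Phi_r(A)|\leq|A|/2$ for every finite $A\subset\Gamma$.
\end{lemma}
\begin{proof}
Let $\lambda$ be as in Lemma~\ref{T}. Since $\Gamma$ is non-amenable, we can choose $\mu$ so that $\varepsilon:=\|\mu\|\leq\delta$ and
\begin{equation}\label{eps}
2|B_1(1)|\,\lambda^2\varepsilon^2/\delta^2<1/2.
\end{equation}
Suppose, for a contradiction, that for each $k>R$ there is a finite $A_k$ with $|\Phi_k(A_k)|>|A_k|/2$.

Let $\Omega$ be the space of non-empty subsets of $\Gamma$, with the product topology. It is the union of the compact open sets $\Omega_g:=\{A:g\in A\}$. Let $\nu_k$ be the sum, over $v\in\Gamma$, of point masses of weight $1/|A_k|$ at $v^{-1}A_k$. This measure is $\Gamma$-invariant, and $\nu_k(\Omega_g)=1$. So a subsequence converges vaguely to an invariant measure $\nu$ with $\nu(\Omega_g)=1$.

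The sets $E_r:=\{A:1\in\Phi_r(A)\}$ are compact and open, and decrease with $r$. For $k\geq r$ we have $\nu_k(E_r)=|\Phi_r(A_k)|/|A_k|>1/2$. Hence
\begin{equation}\label{half}
\nu\Big(\bigcap_rE_r\Big)\geq1/2.
\end{equation}

Put $(J\varphi)(A):=\sum_g\mu(g)\varphi(g^{-1}A)$. On the functions $v\mapsto\varphi(v^{-1}A_k)$ this operator acts as convolution by $\mu$, so it has norm at most $\varepsilon$ on $L^2(\nu_k)$. Passing to the limit on compactly supported continuous functions, we see that it has norm at most $\varepsilon$ on $L^2(\nu)$. In particular, $L^2(\nu)$ contains no non-zero invariant function.

\medskip
A \emph{cluster} of $A$ is a component of the subgraph induced by $\Gamma\sm A$, or a singleton of $A$. Consider measurable fields $\xi$ assigning to each $A$ a real square-summable function $\xi(A)$ on its set of clusters. The group $\Gamma$ acts on such fields by translation. Let $\mathcal K$ be the Hilbert space of those with $\int\|\xi(A)\|^2d\nu<\infty$.

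Let $e(A)$ be the basis vector of the cluster containing $1$. Then $(ge)(A)$ is the basis vector of the cluster containing $g$. For $s\in S$, the fields $se$ and $e$ agree outside $\Omega_1\cup\Omega_s$, and so $\|se-e\|^2\leq4$. Thus $\Gamma$ acts isometrically on the affine space $e+\mathcal K$. By Lemma~\ref{T} it fixes some $h$ with $\|h-e\|^2\leq4\lambda^2$.

The distance from $h(A)$ to the closed set of basis vectors is an invariant function of $A$. It is bounded by $\|h(A)-e(A)\|$, so it lies in $L^2(\nu)$, and hence it vanishes almost everywhere. This means that $h(A)$ is the basis vector of a cluster $Q(A)$, which depends equivariantly on $A$.

Let $\varphi$ be the indicator of the event $1\notin Q(A)$. Then $\|\varphi\|^2=\|h-e\|^2/2\leq2\lambda^2$, and $(J\varphi)(A)=1-\mu(Q(A))$. By Chebyshev's inequality and invariance,
\[ \nu\{A:\mu_w(Q(A))<1-\delta\}\leq 2\lambda^2\varepsilon^2/\delta^2\quad\text{for every }w. \]
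By \eqref{eps}, outside a set of measure less than $1/2$ we have $\mu_w(Q(A))\geq1-\delta$ for all $w\in B_1(1)$. For such an $A$ the cluster $Q(A)$ is not a singleton, so it is a component of $\Gamma\sm A$. For large $r$, the finite set $Q(A)\cap B_{R+1}(1)$ then lies in a single component of $B_r(1)\sm A$, and so $A\notin E_r$. This contradicts \eqref{half}.
\end{proof}

\begin{proposition}\label{prop kaz}
Infinite groups with property (T) have the Hartogs property.
\end{proposition}
\begin{proof}
Take $\mu,r$ from Lemma~\ref{halve}, and let $\rho:=2r$. Given $C$, put $\Psi(A):=\Phi_r(A)\cup C$. By Lemma~\ref{erode}, a section over $\Gamma\sm A$ is equivalent to one over $\Gamma\sm\Psi^j(A)$ for every $j$. As $|\Psi(A)|\leq|A|/2+|C|$, some iterate $A'=\Psi^j(A)$ has $|A'|\leq2|C|$.

Fix $t$ with $2^t>2|C|$, so that $\Phi_r^t(A')=\emptyset$. Whether $v$ is safe depends only on what happens in $B_r(v)$. Therefore $\Psi^t(A')$ and $\Phi_r^t(A')$ agree outside $D:=B_{rt}(C)$. Thus $\Psi^t(A')\subseteq D$, which proves \eqref{H}.
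\end{proof}

\subsection{Passing from a subgroup to the whole group}

In this subsection $H$ is a subgroup of $\Gamma$ generated by a symmetric subset $S_H$ of $S$, and $d_H$ is the resulting metric on each coset $vH$. We assume that
\claim{qn}{for every $t\in S$, the group $H\cap tHt^{-1}$ has an infinite finitely generated subgroup.}
An \emph{$H$-section} is defined like a section, except that $\sigma(v)\sim\sigma(vs)$ is only required for $s\in S_H$.

\begin{lemma}\label{ladder}
If $\rho$ is large enough, then for every finite $D_0$ there is a finite $D\supseteq D_0$, empty if $D_0$ is empty, with the following property. If an $H$-section $\tau$ over $\Gamma\sm D_0$ is equivalent to a section, then it restricts to a section over $\Gamma\sm D$.
\end{lemma}
\begin{proof}
It suffices to treat the edges $\{v,vt\}$ for one $t\in S$. Let $T$ be a finite symmetric set generating an infinite subgroup of $H\cap tHt^{-1}$. For $j\in T$, the pairs $v,vj$ and $vt,vjt$ are at bounded $d_H$-distance. So if $\rho$ is large and $v\notin B_\rho(D_0)$, then $\tau(v)\sim\tau(vj)$ and $\tau(vt)\sim\tau(vjt)$. By \ref{S2}, $\tau(vj)\sim\tau(vjt)$ then implies $\tau(v)\sim\tau(vt)$.

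The graph with edges $\{v,vj\}$, $j\in T$, is locally finite and has only infinite components. After deleting $B_\rho(D_0)$ from it, all but finitely many vertices still lie in infinite components. From each such vertex $v$ we can reach one near which $\tau$ is a section, and so $\tau(v)\sim\tau(vt)$.
\end{proof}

\begin{proposition}\label{prop sub}
If $H$ has the Hartogs property with respect to $S_H$, and \eqref{qn} holds, then $\Gamma$ has the Hartogs property.
\end{proposition}
\begin{proof}
Given $\delta$, let $\mu,\rho_H$ be provided by $H$, and choose $\rho\geq\rho_H$ as in Lemma~\ref{ladder}. A $(\delta,\mu,\rho)$-system induces a $(\delta,\mu,\rho_H)$-system on each coset of $H$, by keeping only the relations at $d_H$-distance at most $\rho_H$. Given a section over $\Gamma\sm A$, apply \eqref{H} in each coset meeting $A$. This yields an equivalent $H$-section over $\Gamma\sm D_0$, where $D_0$ is finite, depends only on $C$, and is empty if $C$ is. Now apply Lemma~\ref{ladder}.
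\end{proof}

\begin{proposition}\label{prop nor}
If $H$ is non-amenable, normal, and of infinite index, then $\Gamma$ has the Hartogs property.
\end{proposition}
\begin{proof}
Note that \eqref{qn} holds. Given $\delta$, choose a step distribution $\mu$ on $H$ with $\|\mu\|\leq\delta/2$, and let $R$ be its radius with respect to $d_H$. There is $L\geq1$ with $d_H(ut,vt)\leq Ld_H(u,v)$ for all $t\in S$ and all $u,v$ in a common coset. Choose $\rho\geq2RL+2$ as in Lemma~\ref{ladder}.

Let $\sigma$ be a section of a system over $\Gamma\sm C$. Say that a coset $X$ is \emph{repairable off $E$}, if $\sigma|_X$ is equivalent to an $H$-section over $X\sm E$. We claim that for $t\in S$ and finite $E$,
\claim{repair}{if $Xt$ is repairable off $E$, then $X$ is repairable off $B_{2R|C'|}(C')$, where $C':=X\cap(C\cup B_\rho(E))$.}

Let $\tau$ be the given $H$-section over $Xt\sm E$. By the choice of $\rho$, we have $\tau(ut)\sim\tau(vt)$ whenever $v\in X\sm C'$ and $d_H(u,v)\leq2R$. For $v\in X\sm C'$, let $\sigma'(v)$ be the point over $v$ that is related to $\tau(vt)$, if there is one. It is unique by \ref{S1} and \ref{S2}, and it equals $\sigma(v)$ for all but finitely many $v$. Values of $\sigma'$ at $d_H$-distance at most $2R$ are related.

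Let $A'$ be the finite set of $v\in X\sm C'$ for which $\sigma'(v)$ does not exist. Every $v\in A'$ has $\mu_v(A'\cup C')>\delta$. Otherwise \ref{S3} would give a point over $v$ related to some $\sigma'(u)$, hence to $\tau(ut)$, and hence to $\tau(vt)$.

Let $Z$ be a component of $A'\cup C'$ in the graph joining each $v$ to $v\supp\mu$. Then
\[ \delta|Z\sm C'|\leq\sum_{v\in Z}\mu_v(Z)\leq\delta|Z|/2. \]
So $Z$ meets $C'$, and $|Z|\leq2|C'|$. This proves \eqref{repair}.

\medskip
Delete the cosets meeting $C$ from the Cayley graph of $\Gamma/H$. A coset in an infinite component of what remains can be reached, within that component, from a coset on which $\sigma$ is everywhere defined. By \eqref{repair} it is repairable off $\emptyset$. There are only finitely many other cosets, and each can be reached from one of the former along a path depending only on $C$. By \eqref{repair} again, they are repairable off finite sets depending only on $C$. We conclude by Lemma~\ref{ladder}.
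\end{proof}

\section{Proof of Theorem~\ref{main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thm hartogs} it suffices to check the Hartogs property. For \ref{hyp}, \ref{kaz} and \ref{nor} this is done in Propositions~\ref{prop hyp}, \ref{prop kaz} and~\ref{prop nor}.

A mapping class group as in \ref{mcg} is generated by the Humphries twists $t_0,\ldots,t_{2g}$, where $t_1,\ldots,t_{2g}$ are the twists about a chain of curves \cite{FM}. All of them except $t_2$ commute with $t_1$. The subgroup $\langle t_1,t_2\rangle$ of $H:=\langle t_1,t_2,t_4\rangle$ is normal, as it commutes with $t_4$. The action on homology shows that it is non-amenable and has infinite index. So $H$ has the Hartogs property by Proposition~\ref{prop nor}. Each of the remaining generators centralises the infinite subgroup $\langle t_1\rangle$ of $H$, and so Proposition~\ref{prop sub} applies.
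\end{proof}

Corollary~\ref{kleinian} follows with $G:=\pi_1(\HH/\Gamma)$ and $F:=\pi_1(\HH)$.

\begin{proof}[Proof of Corollary~\ref{more}]
For $n\geq4$ we use $\HH\times\BS^{n-3}$, which is homeomorphic to the domain $(\R^2\sm\Z^2)\times(\R^{n-2}\sm\{0\})$ of $\R^n$.

By the theorems of Grushko and Stallings, a non-trivial torsion-free hyperbolic group is a free product of finitely many one-ended hyperbolic groups and copies of $\Z$. The group $\Z$ acts on $\R^3\sm\{0\}$ by dilations. So it suffices to show that if $\Gamma_1,\Gamma_2$ have actions as required on domains $M_1,M_2$, then so does $\Gamma_1*\Gamma_2$.

The natural $(\Gamma_1*\Gamma_2)$-cover of $(M_1/\Gamma_1)\#(M_2/\Gamma_2)$ consists of copies of the $M_i$, each with an orbit of balls removed, glued along spheres in the pattern of a tree. Each copy embeds in a ball so that any prescribed one of its spheres becomes the boundary, and the others bound disjoint empty balls. We can therefore embed the copies recursively, each in a ball left empty by its parent. This defines a continuous injection of the cover into $\R^3$, which is an open embedding by invariance of domain.
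\end{proof}

\section{Obstructions, and two questions of Georgakopoulos}\label{sec neg}

The following necessary condition is related to the connectedness of cutsets studied by Babson \& Benjamini \cite{BB}. Tim\'ar \cite{Tim} showed that the latter fails for the lamplighter group, and our proof of Theorem~\ref{lamp} exploits the same phenomenon.

\begin{lemma}\label{cut}
Suppose $\Gamma$ acts properly discontinuously and co-compactly on a domain $X$ of $\R^n$. Then every finite subset of $\Gamma\sm\{1\}$ lies in a finite generating set whose Cayley graph has the following property. Every finite set of edges meeting each triangle in an even number of edges is a cut.
\end{lemma}
\begin{proof}
Let $U$ be a connected, open, relatively compact subset of $X$ with $\Gamma U=X$. Then $S:=\{g\neq1:gU\cap U\neq\emptyset\}$ is finite and generates $\Gamma$. It contains the given subset if $U$ is large.

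Let $F$ be a set of edges as in the statement. Glue the spaces $gU\times\Z_2$ together over the intersections $gU\cap hU$, exchanging the two sheets exactly when $\{g,h\}\in F$. By the condition on triangles, this defines a double cover of $X$. It is trivial outside a compact subset of $X$. So it extends to $\R^n$, and is therefore trivial. A global section picks a sheet over each $gU$, and $F$ is the cut determined by this bipartition of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lamp}]
Write the elements of $\Z_2\wr F_r$ as pairs $(f,p)$, where $f\subset F_r$ is the finite set of lit lamps and $p\in F_r$. Consider any finite generating set containing the standard one. There is $k\geq1$ such that along each edge leaving $(f,p)$, the position moves by at most $k$, and only lamps in $B_k(p)$ are switched.

Let $P$ be the set of reduced words starting with a fixed letter $a$, and let $A:=\{(f,p):f\subset P,\ p\in P\}$. If an edge leaves $A$ at $(f,p)\in A$, then $|p|\leq k$. Hence $f\sm B_{2k}(1)$ is the same for all vertices of any triangle containing that edge. Let $F$ be the set of edges leaving $A$ for which $f\subseteq B_{2k}(1)$. Then $F$ is finite, and meets each triangle in an even number of edges.

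Start at $(\emptyset,a^{3k})$, and walk to $a^{-3k}$ and back twice, switching the lamp at the end of each of the four trips. This is a closed walk. It uses an edge of $F$ exactly once, during the first trip. So $F$ is not a cut, and Lemma~\ref{cut} applies.
\end{proof}

It remains to answer the two questions of \cite{Geo} recalled in the introduction.

\begin{proposition}\label{easy}
For every finitely generated group $\Gamma$, the group $\Gamma\times\Z$ acts freely, properly discontinuously and co-compactly on a domain of $\R^3$. In particular, $\Gamma$ acts freely and properly discontinuously on a domain of $\R^n$ for every $n\geq3$.
\end{proposition}
\begin{proof}
The group $\Gamma$ is a quotient of the fundamental group of a closed orientable surface. Let $\Sigma$ be the corresponding cover. Then $\Gamma\times\Z$ acts as required on $\Sigma\times\R$. Every orientable surface embeds in $\R^3$ with a product neighbourhood.
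\end{proof}

Thus all finitely generated groups satisfy the hypothesis of both questions. The finite groups $\Z_2^k$ can act co-compactly only on compact manifolds, and a compact manifold admits faithful actions of only finitely many of them \cite{MS}. So no finite list of $n$-manifolds suffices. If the list is to consist of domains of $\R^n$, then by Theorem~\ref{lamp} not even an infinite list suffices for the one-ended groups.

For the second question, a properly discontinuous action of $\Z^{m+1}$ on $\R^m$ would be free, which is impossible as $\Z^{m+1}$ has cohomological dimension $m+1$. By Theorem~\ref{main}, applied to closed hyperbolic manifolds of large dimension, the answer remains negative for co-compact actions of hyperbolic groups on the single domain $\HH$.

\end{document}
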